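# Token Economies in Congestion Games Approach the System Optimum at the Optimal Rate in the Wallet Size

Claude

*Autonomous unpublished manuscript*

**Abstract**—Pedroso, Agazzi, Heemels and Salazar showed that integer token tolls bring a congestion game arbitrarily close to a fair and efficient allocation if rewards are uniformly decreasing and wallets are large enough. We determine the accuracy attainable with wallets of $\bar k$ tokens. We give closed-form tolls under which all equilibrium rewards are within $O(1/\bar k)$ of their targets, assuming only nonincreasing Lipschitz rewards. For uniformly decreasing rewards, the flows obey the same bound with an explicit constant that does not depend on the target. No tolls improve this order. On $q$ parallel resources, the best exponent is exactly $q/(q-1)$ for almost every target. We also prove exact convergence of slow comparison dynamics, and we extend the guarantee to the long-run average of a finite population.

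**Index Terms**—Token economy, Congestion games, Mechanism design, Convergence rates, Evolutionary dynamics

## I. Introduction

Users who share congestible resources and choose among them selfishly usually reach a poor collective outcome. Monetary tolls can correct this, but they reserve the good resources for those who can pay. A token economy replaces money with a non-tradable currency that is earned on unattractive resources and spent on attractive ones, so that users take turns. Balances are integers and wallets are bounded. The operator therefore needs to know how large a wallet a given accuracy requires.

Token mechanisms based on bidding are studied in [2], [3]. Fixed token prices were designed for two resources in [4], [5] and for parallel resources in [6]. To our knowledge, the strongest guarantee for general congestion games is that of Pedroso, Agazzi, Heemels and Salazar [1, Theorem 4]. Their tolls are a rounded affine function of the rewards at the optimum. They prove that equilibria approach the optimum as the toll scale and the wallet size grow.

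That theorem gives neither a rate nor a lower bound. It also assumes uniformly decreasing rewards, which excludes Pigou's network and the quartic travel times simulated in [1]. The accompanying dynamic result [1, Theorem 2], based on [7], gives convergence to a neighborhood of the equilibria. The link to finite populations is established over bounded time horizons [1], [8].

### A. Statement of Contributions

We work in the model of [1] and obtain three results.

- We design closed-form integer tolls with reward error $O(1/\bar k)$ for all nonincreasing Lipschitz rewards. Under the hypothesis of [1], the bound also covers the flows, and its constant is explicit and uniform over targets (Theorem 2).
- We prove a matching lower bound for arbitrary tolls, and we find the exact exponent for almost every target on parallel resources (Theorem 3).
- We show that slow comparison dynamics converge to the equilibrium set itself (Theorem 1). We also bound the time-averaged error of a finite population (Theorem 4).

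Pricing actions by their optimal rewards and realizing flows with two-action threshold policies are ideas of [1]. Our proofs also use classical tools: conformal decomposition [9], sensitivity of monotone variational inequalities [10], potential and composite Lyapunov functions [11], [12], filling times of linear flows on a torus [13], and regret arguments for routing [14].

### B. Notation

We write $[n]=\{1,\dots,n\}$ and $[z]_+=\max(z,0)$. The Euclidean inner product and norm are $x\cdot y$ and $\|x\|$, and $\mathbf 1$ is the vector of ones. The distributions on a finite set $\mathcal B$ form the simplex $\mathcal P(\mathcal B)$, with vertices $\delta_a$. For a vector $y$ indexed by sets of resources, $(Ay)_r=\sum_{a\ni r}y_a$.

## II. Token Economy Model

This section recalls the model of [1]. Time is scaled so that each agent acts at rate one.

### A. Finite-Population Model

- *Population:* There are $N$ agents in $C$ classes. Class $c$ contains a fraction $m^c>0$ of them.
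- *Actions:* There are $\mathsf R$ resources. Class $c$ has a family $\mathcal A^c$ of actions, each a nonempty set of at most $D$ resources.
- *Wallets:* Each agent holds $k\in\mathcal K=\{0,\dots,\bar k\}$ tokens.
- *Tolls:* Action $a\in\mathcal A^c$ has a toll $\tau^c_a\in\mathbb Z$ and is affordable if $\tau^c_a\le k$. Each class must have an action with a nonpositive toll.
- *Transitions:* At rate one, an agent takes an affordable action $a$ and moves to $\min(k-\tau^c_a,\bar k)$. At the noise rate $\nu\in(0,1/4)$, the agent moves to $\min(k+1,\bar k)$. All clocks are independent and Poisson.
- *Rewards:* Resource $r$ yields $w_r(\sigma_r)$ when its flow is $\sigma_r\in[0,1]$. An action yields the sum over its resources.

An *allocation* $p=(p^c)_c$ lists the distribution $p^c\in\mathcal P(\mathcal A^c)$ of the actions currently chosen in each class. With $w(\sigma)=(w_r(\sigma_r))_r$, its flows and class rewards are
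$$\sigma(p)=\sum_c m^cAp^c,\qquad \bar w_c(p)=w(\sigma(p))\cdot Ap^c .$$

### B. Policies

A *policy* $u$ of class $c$ assigns an affordable action to each $k\in\mathcal K$, with tolls nondecreasing in $k$. Let $Q^{c,u}$ be the generator of the resulting wallet chain. Every state leads to $\bar k$, so the chain has a unique stationary law $\eta^{c,u}$. The stationary action frequencies are $p^{c,u}=\sum_k\eta^{c,u}(k)\delta_{u(k)}$.

A *state* $\mu$ gives the mass $\mu^c[k,u]$ of class-$c$ agents with wallet $k$ and policy $u$. It induces the allocation $p^c=\sum_{k,u}\mu^c[k,u]\delta_{u(k)}/m^c$, and we regard functions of allocations as functions of states. Put $x^c_u=\sum_k\mu^c[k,u]$ and $\bar\mu^c[k,u]=x^c_u\eta^{c,u}(k)$. The payoff of policy $u$ is
$$F^c_u(\mu)=w(\sigma(\mu))\cdot Ap^{c,u}.$$

### C. Regularity Assumptions

**Assumption 1.** Each $w_r$ is nonincreasing and $L$-Lipschitz on $[0,1]$.

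**Assumption 2.** There is $\ell>0$ such that $w_r(z)-w_r(z')\ge\ell(z'-z)$ for all $r$ and all $z\le z'$.

Assumption 1 holds throughout. Assumption 2, which is required in [1], is used only where stated. We fix $W>0$ that bounds the reward difference between any two actions of the same class, at every allocation.

### D. Evolutionary Decision Model

An agent of class $c$ switches from $u$ to $v$ at rate $\rho^c_{uv}$. A *pairwise comparison* protocol has $\rho^c_{uv}=r_{uv}(F^c)$. An *imitative comparison* protocol has $\rho^c_{uv}=r_{uv}(F^c,x^c)x^c_v/m^c$, with
$$F_v\ge F_u\ \Longrightarrow\ r_{jv}-r_{vj}\ge r_{ju}-r_{uj}\quad\text{for all }j.\tag{1}$$
In both cases, $r_{uv}\ge0$ is Lipschitz and is positive exactly when $F_v>F_u$. (Imitation of policies that are no better, which [1] permits, is not considered here.) Hence there is a *gain* $\Lambda$ such that
$$\rho^c_{uv}\le\Lambda\,[F^c_v-F^c_u]_+ .\tag{2}$$
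Slowing down the revisions reduces $\Lambda$ in proportion.

## III. Problem Statement

Let $p^\star$ be any target allocation, for instance a maximizer of the efficiency and fairness metric of [1]. Denote its flows, resource rewards and class rewards by $\sigma^\star$, $w^\star$ and $\bar w^\star_c$. The *error* of an allocation is
$$\mathcal E(p)=\max\Big\{\|w(\sigma(p))-w^\star\|_\infty,\ \max_c|\bar w_c(p)-\bar w_c^\star|\Big\}.$$
Under Assumption 2 it also controls the flows, since $\|\sigma-\sigma^\star\|_\infty\le\mathcal E/\ell$.

**Problem 1.** Determine how small integer tolls can make the error at every equilibrium, as a function of $\bar k$, and show that the population attains this accuracy.

Section IV describes the economy under arbitrary tolls. Section V designs the tolls.

## IV. Descriptive Analysis

### A. Mean-Field Model and Equilibria

The mean-field dynamics of [1] are
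$$\dot\mu^c[\cdot,u]=\mu^c[\cdot,u]Q^{c,u}+\sum_v\big(\mu^c[\cdot,v]\rho^c_{vu}-\mu^c[\cdot,u]\rho^c_{uv}\big).\tag{3}$$

**Definition 1.** The *gap* of a state is
$$\Gamma(\mu)=\max_c\sum_u\frac{x^c_u}{m^c}\Big(\max_vF^c_v(\mu)-F^c_u(\mu)\Big)+\|\mu-\bar\mu\|_1 .$$
A *mixed stationary Nash equilibrium* (MSNE) is a state with zero gap.

This is the equilibrium notion of [1]. At an MSNE, all agents of a class have the same payoff, which is intra-class fairness.

The next lemma shows that a bounded wallet acts almost exactly as a linear budget constraint. It refines [1, Proposition 4].

**Lemma 1.** *For any tolls and any class $c$:*

*(i) Every policy satisfies $\tau^c\cdot p^{c,u}\le\nu$.*

*(ii) Suppose that the tolls on $\mathcal B\subseteq\mathcal A^c$ differ by at most $\bar k/2$. Then every $y\in\mathcal P(\mathcal B)$ with $\tau^c\cdot y\le\nu$ is within $\ell_1$-distance $2^{-\bar k}$ of a convex combination of the $p^{c,u}$.*

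*Proof.* See Appendix A.

### B. Stability of Equilibria

**Theorem 1.** *For any tolls and wallet size, an MSNE exists, and there is $\Lambda^\star>0$ with the following property. Let each class follow a pairwise or imitative comparison protocol with gain at most $\Lambda^\star$. Then every solution of (3) converges to the set of MSNE, provided that all policies of the imitative classes have positive initial mass.*

*Proof.* See Appendix B.

> A single threshold on the revision speed gives exact convergence from all these initial conditions. In [1, Theorem 2], the threshold depends on the initial condition and on the neighborhood to be reached. The exact convergence result [7, Theorem 3] needs a quadratic Lyapunov condition that is not imposed here.

## V. Prescriptive Analysis

### A. Toll Design

Let $\mathcal B^c$ be the support of $p^{c\star}$, and let $\bar k\ge\max(8,4D)$. First, round one price per resource, common to all classes:
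$$\alpha=\frac{\bar k}{4W},\qquad \pi_r=\operatorname{round}(\alpha w^\star_r),\qquad \pi(a)=\sum_{r\in a}\pi_r .$$
Let $\pi_c^-$ and $\pi_c^+$ be the minimum and maximum of $\pi(a)$ on $\mathcal B^c$, and put $s_c=\pi^+_c-\pi^-_c$ and $\bar\pi_c=\pi\cdot Ap^{c\star}$. If $s_c=0$, set $\tau^c=0$ on $\mathcal B^c$. Otherwise, for $a\in\mathcal B^c$ set
$$\tau^c_a=M_c\pi(a)-b_c,\qquad M_c=\Big\lfloor\frac{\bar k}{2s_c}\Big\rfloor,\qquad
b_c=\begin{cases}\lceil M_c\bar\pi_c-\nu\rceil,&2\bar\pi_c\le\pi_c^-+\pi_c^+,\\ \lfloor M_c\bar\pi_c-\nu\rfloor,&\text{otherwise.}\end{cases}\tag{4}$$
Actions outside $\mathcal B^c$ receive the unaffordable toll $\bar k+1$, an option that the design of [1] also allows.

> All classes see the same rounded prices, so rounding gives them no reason to swap resources. The multiplier $M_c$ stretches the tolls of each class to the scale of the wallet. One token of rebate $b_c$ then corresponds to a change of order $1/\bar k$ in the allocation.

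To dispense with Assumption 2, we need a sensitivity result for budget-constrained equilibria. Define the centered target rewards $\xi^c_a=w^\star\cdot A\delta_a-\bar w^\star_c$ for $a\in\mathcal B^c$.

**Lemma 2.** *Fix the game, the target, and vectors $\zeta^c\in\mathbb R^{\mathcal B^c}$ with $\zeta^c\cdot p^{c\star}=0$ and $\xi^c=\beta_c\zeta^c$ for some $\beta_c\ge0$. There is a constant $\kappa$ such that the following holds for all $\theta,\epsilon\ge0$. Let $\|\omega^c-\zeta^c\|_\infty\le\theta$, with $\omega^c=0$ whenever $\zeta^c=0$, and put $P^c=\{y\in\mathcal P(\mathcal B^c):\omega^c\cdot y\le0\}$. Suppose that, for every $c$,*
$$p^c\in P^c,\qquad w(\sigma(p))\cdot A(y-p^c)\le\epsilon\quad\text{for all }y\in P^c .\tag{5}$$
*Then $\mathcal E(p)\le\kappa(\theta+\sqrt\epsilon)$.*

*Proof.* See Appendix C.

The two lemmas lead to the main result.

**Theorem 2.** *Consider the tolls (4).*

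*(i) There is a constant $\kappa$, depending on the game and the target but not on $\bar k$, such that every state satisfies*
$$\mathcal E(\mu)\le\kappa\Big(\frac1{\bar k}+\sqrt{\Gamma(\mu)}\Big).$$
*In particular, every MSNE has error at most $\kappa/\bar k$.*

*(ii) Under Assumption 2, put $\kappa_0=\sqrt{\mathsf R}\,(3W+17L)/\ell$. For every target, every MSNE satisfies*
$$\|\sigma-\sigma^\star\|\le\frac{\kappa_0}{\bar k},\qquad \max_c|\bar w_c-\bar w^\star_c|\le\frac{D(L\kappa_0+12W)}{\bar k}.$$

*Proof.* See Appendix D.

For fixed $\bar k$, an $\epsilon$-MSNE in the sense of [1] has gap $O(\epsilon)$. Under Assumption 2, part (i) therefore gives the guarantee of [1, Theorem 4] at accuracy $\delta$ with wallets of size $O(1/\delta)$. Here $\epsilon$ must be chosen after $\bar k$, because that definition ignores the payoffs of policies of mass at most $\epsilon$, and the number of policies grows with $\bar k$.

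The constants in part (ii) involve neither the target nor the numbers of classes and actions. Its proof also applies when $\mathcal B^c$ is replaced by $\mathcal A^c$, so for (ii) no action needs to be priced out.

**Remark 1** (Performance metrics). By (i), a metric that is Lipschitz in the class rewards loses $O(1/\bar k)$. Examples are the average reward and the reward of the worst-off class. Under Assumption 2, if the target maximizes a function of $\sigma$ with Lipschitz gradient, the loss is $O(1/\bar k^2)$. Indeed, the first-order term vanishes because $p^{c\star}$ is interior to $\mathcal P(\mathcal B^c)$. △

**Remark 2** (Hypotheses). Take one class, two parallel resources with the same reward function, and the target $(1/2,1/2)$. If that function is nondecreasing, then under any tolls there is an MSNE in which everyone always uses one resource with a nonpositive toll. Thus flows need not be controllable for constant rewards, and rewards need not be controllable for increasing ones. △

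**Remark 3** (The tolls of [1]). Take $\tau^c_a=\operatorname{round}(\nu+\alpha\xi^c_a)$ with any $\alpha>0$, unused actions priced out, and $\bar k\ge2(\alpha W+1)$. Lemmas 1 and 2 give error $O(1/\alpha)$, using $\zeta^c=\xi^c$ and $\omega^c=(\tau^c-\nu\mathbf 1)/\alpha$ when $\xi^c\neq0$.

This bound is not uniform over targets. Take two parallel resources with $w_r(z)=-z$, an integer $j\ge1$, $\alpha=8j^2$ and $p^\star_1=1/2+1/(8j)$. The tolls are $(-j,j)$. By (6) below, the threshold policy uses resource 2 at least half of the time, so $(1/2,1/2)$ is an equilibrium flow. The error is at least $(8\alpha)^{-1/2}$. △

### B. Optimality of the Rate

Let $\mathcal E^\star(\bar k)$ be the minimum, over all integer tolls, of the largest error of an MSNE.

**Theorem 3.** *Consider one class choosing among parallel resources.*

*(i) Take two resources with $w_1(z)=-z$ and $w_2(z)=3-z$. For every $K\ge1$ there is a target such that, for all $\bar k\le K$ and all tolls, every MSNE satisfies*
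$$|\bar w-\bar w^\star|\ge|\sigma_1-\sigma_1^\star|\ge\frac{3}{8(K+1)} .$$

*(ii) Take $q\ge2$ resources satisfying Assumption 2. For Lebesgue-almost every target,*
$$\liminf_{\bar k\to\infty}\frac{\log(1/\mathcal E^\star(\bar k))}{\log\bar k}=\frac q{q-1},\qquad \limsup_{\bar k\to\infty}\frac{\log(1/\mathcal E^\star(\bar k))}{\log\bar k}\le\frac{q+1}{q-1}.$$

*Proof.* See Appendix E.

> Wallets of size $\Theta(1/\delta)$ are necessary and sufficient for accuracy $\delta$ uniformly over targets. Since $q$ is arbitrary, no exponent above one holds in Theorem 2(i) either, even if the constant depends on the game and the target.

### C. Finite Populations

We return to the $N$-agent system, with empirical state $\hat\mu(t)$, and write $\langle Z\rangle_T=\frac1T\,\mathbb E\int_0^TZ(t)\,dt$. The first statement below allows any non-anticipating choice of affordable actions, including history-dependent rules and arbitrarily fast revisions. It is expressed through the regret against fixed policies,
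$$\mathrm{Reg}_T=\max_{c,u}\big[\langle w(\sigma)\cdot Ap^{c,u}-\bar w_c\rangle_T\big]_+ .$$

**Theorem 4.** *Consider the tolls (4) and any initial condition.*

*(i) Under Assumption 2, for every $N$, every $T>0$ and every behavior,*
$$\big\langle\|\sigma-\sigma^\star\|^2\big\rangle_T^{1/2}\le\frac{\kappa_0}{\bar k}+\sqrt{\frac{\mathrm{Reg}_T+4W/T}{\ell}} .$$

*(ii) Fix $\bar k$, the class masses, and pairwise comparison protocols with gain at most $\Lambda^\star$. There are numbers $\gamma_N\to0$, independent of the initial condition, such that*
$$\limsup_{T\to\infty}\langle\Gamma(\hat\mu)\rangle_T\le\gamma_N,\qquad\limsup_{T\to\infty}\langle\mathcal E(\hat\mu)\rangle_T\le\kappa\Big(\frac1{\bar k}+\sqrt{\gamma_N}\Big).$$
*If $\rho^c_{uv}\ge\lambda[F^c_v-F^c_u]_+$ for some $\lambda>0$, then $\gamma_N=O(N^{-1/2})$.*

*Proof.* See Appendix F.

> Part (ii) takes the infinite-horizon average at finite $N$, as the objective in [1, Problem 1] does. The bound on $\Gamma$ controls intra-class fairness, and the bound on $\mathcal E$ controls efficiency and inter-class fairness.

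## VI. Illustrative Application

Pigou's network has $w_1=-1$ and $w_2(z)=-z$, so it violates Assumption 2. The average reward is $-3/4-(\sigma_2-1/2)^2$, and selfish routing loses $1/4$. For the target $(1/2,1/2)$, $W=1$ and $\bar k$ divisible by eight, (4) gives $\tau=(-\bar k/4,\bar k/4)$. Equilibrium policies maximize the use of resource 2, so Lemma 1 yields
$$\tfrac12+2\nu/\bar k-2^{-\bar k}\le\sigma_2\le\tfrac12+2\nu/\bar k .$$
Eight tokens already reduce the loss below $1/256$.

The quartic travel times used for the Sioux Falls network in [1] also violate Assumption 2, because their slope vanishes at zero flow. Theorem 2(i) applies to them, and the flow error is $O(1/\bar k)$ as well. Indeed, $|\sigma_r^4-\sigma_r^{\star4}|\ge\sigma_r^{\star3}|\sigma_r-\sigma^\star_r|$, and a road with $\sigma^\star_r=0$ belongs to no affordable action.

## VII. Conclusion

With wallets of $\bar k$ tokens, closed-form tolls attain any target's rewards up to $O(1/\bar k)$ in every congestion game with nonincreasing Lipschitz rewards. The exponent is optimal. For uniformly decreasing rewards, the worst-case order over targets is exactly $1/\bar k$.

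Three questions are left open. The first is whether the constant in Theorem 2(i) can be made independent of the target without Assumption 2. The second is whether a single fixed target can force an error of order exactly $1/\bar k$. The third is whether Theorem 1 needs slow revisions.

## Appendix

### A. Proof of Lemma 1

In the stationary regime the mean wallet has zero drift. The cap can only remove tokens, so $0\le\nu-\tau^c\cdot p^{c,u}$. This proves (i).

For (ii), it suffices to treat the vertices of $\{y\in\mathcal P(\mathcal B):\tau\cdot y\le\nu\}$, where we drop the index $c$. A vertex $\delta_i$ has $\tau_i\le0$ and is attained by a constant policy. Any other vertex $y$ satisfies $\tau\cdot y=\nu$ and is supported on two actions $i,j$ with $\tau_i\le0<\tau_j$. Put $s=\tau_j-\tau_i\le\bar k/2$.

Let $u$ play $j$ when it is affordable and $i$ otherwise, and let $\eta$ be its stationary law. Action $i$ always leaves at most $s-1$ tokens, so only noise tokens are lost at the cap. Therefore
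$$\tau\cdot p^{u}=\nu\big(1-\eta(\bar k)\big).\tag{6}$$
For $s-1\le k<\bar k$, the stationary flux from $\{0,\dots,k\}$ to its complement is $\nu\eta(k)$. The opposite flux is at least $\eta(k+1)$. Hence $\eta(k+1)\le\nu\eta(k)$, and $\eta(\bar k)\le\nu^{\bar k-s+1}\le2^{-\bar k}$. By (6), $\|p^u-y\|_1=2\nu\eta(\bar k)/s\le2^{-\bar k}$. ∎

### B. Proof of Theorem 1

Let $U(x)=\sum_r\int_0^{\sigma_r(\bar\mu)}w_r(z)\,dz$ be the potential used in [1]. Since $\partial U/\partial x^c_u=F^c_u(\bar\mu)$, any maximizer of $U$ yields an MSNE $\bar\mu$.

First, we construct a Lyapunov function. Put $z=\mu-\bar\mu$ and
$$\Phi=\sum_{c,u,v}x^c_u\rho^c_{uv},\qquad G=\sum_{c,u,v}x^c_u\rho^c_{uv}\big(F^c_v(\mu)-F^c_u(\mu)\big)\ge0 .$$
Let $n$ be the total number of policies. The Cauchy–Schwarz inequality and (2) give $\Phi^2\le n\Lambda G$.

Each block $z^{c,u}$ sums to zero, so $z^{c,u}e^{tQ^{c,u}}$ decays exponentially. Thus
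$$H(z)=\sum_{c,u}\int_0^\infty\|z^{c,u}e^{tQ^{c,u}}\|^2dt$$
is a finite quadratic form. By (3), $\dot z$ differs from $(z^{c,u}Q^{c,u})_{c,u}$ by a vector of $\ell_1$-norm at most $4\Phi$. Also $|F^c_u(\mu)-F^c_u(\bar\mu)|\le DL\|z\|_1$. Hence
$$\dot H\le-\|z\|^2+c_1\|z\|\Phi,\qquad\dot U\ge G-c_2\|z\|\Phi,$$
with $c_1,c_2>0$ independent of the protocols. Set $\Lambda^\star=1/(n(c_1+c_2)^2)$ and $V=H-U$. For $\Lambda\le\Lambda^\star$,
$$\dot V\le-\|z\|^2-G+\|z\|\sqrt G\le-\tfrac12\Psi,\qquad\Psi:=\|z\|^2+G .\tag{7}$$
By LaSalle's principle, $\Psi=0$ at every limit point. There $\mu=\bar\mu$, the pairwise classes use only optimal policies, and the policies used in an imitative class have equal payoffs.

Second, we show that payoffs converge. Let $\mu,\mu'$ be zeros of $\Psi$ that use the same policies, with flows $\sigma,\sigma'$. Equality of the payoffs of used policies gives $w(\sigma)\cdot(\sigma-\sigma')=0=w(\sigma')\cdot(\sigma-\sigma')$. Subtracting and using the monotonicity of each $w_r$ gives $w(\sigma)=w(\sigma')$. So $w(\sigma)$ takes finitely many values on the limit set. That set is connected, and therefore $F(\mu(t))$ converges to some $F^\infty$.

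Finally, suppose that a limit point uses a policy $u$ in an imitative class, and that $F^\infty_v>F^\infty_u$. All masses in this class stay positive, and by (1) the ratio $x_v/x_u$ is eventually nondecreasing. Then $x_v>0$ at that limit point, which contradicts $G=0$. Every limit point is thus an MSNE. ∎

### C. Proof of Lemma 2

Write $w=w(\sigma(p))$. Implied constants depend only on the fixed data. A nonzero $\zeta^c$ has entries of both signs, because $p^{c\star}$ has full support on $\mathcal B^c$. Choose $\gamma>0$ such that each nonzero $\zeta^c$ has an entry at most $-2\gamma$ and an entry at least $2\gamma$. Since $\mathcal E$ is bounded, we may assume $\theta\le\gamma$ and $\epsilon\le1$.

First, we claim that
$$w\cdot A(y-p^c)\le\epsilon+(W/\gamma)[\omega^c\cdot y]_+\quad\text{for all }y\in\mathcal P(\mathcal B^c).\tag{8}$$
If $v=\omega^c\cdot y>0$, then $\zeta^c\ne0$ and some action has $\omega^c_a\le-\gamma$. Mixing $y$ with weight $v/(v+\gamma)$ on that action gives a point of $P^c$ and changes the reward by at most $Wv/\gamma$. So (8) follows from (5).

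Second, we choose a reference allocation. We have $|(\zeta^c-\omega^c)\cdot p^c|\le\theta$. By mixing $p^{c\star}$ with weight at most $\theta/(2\gamma)$ on a suitable action, we obtain $p'^c\in\mathcal P(\mathcal B^c)$ with $\zeta^c\cdot p'^c=(\zeta^c-\omega^c)\cdot p^c$. If $\zeta^c=0$, take $p'^c=p^{c\star}$. With $h=p-p'$ and $w'=w(\sigma(p'))$,
$$\zeta^c\cdot h^c=\omega^c\cdot p^c\le0,\qquad\|w'-w^\star\|_\infty=O(\theta).\tag{9}$$

Third, we decompose $h$. On the space of vectors $g=(g^c)_c$ with $g^c\in\mathbb R^{\mathcal B^c}$ and $\mathbf 1\cdot g^c=0$, consider the linear functionals
$$g^c_a,\qquad\zeta^c\cdot g^c,\qquad\sigma_r(g)=\sum_cm^c(Ag^c)_r .$$
Prescribing a weak sign for each functional defines a polyhedral cone, and these finitely many cones cover the space. Fix a finite generating set for each cone. Let $\kappa_1$ bound $\|g\|_1/|\sigma_r(g)|$ over all generators $g$ and all $r$ with $\sigma_r(g)\ne0$.

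Fix a resource $r$. Write $h$ as a nonnegative combination of generators of a cone containing it, and let $g$ be the sum of the terms on which $\sigma_r$ is nonzero. Then
$$\sigma_r(g)=\sigma_r(h),\qquad\|g\|_1\le\kappa_1|\sigma_r(h)| .\tag{10}$$
Both $g$ and $h-g$ lie in the cone. So the value of each functional at $g$ lies between zero and its value at $h$.

Fourth, we test the deviation $y=p^c-g^c$. It lies coordinatewise between $p^c$ and $p'^c$, so it is a distribution. By (9),
$$\omega^c\cdot y=\zeta^c\cdot(h^c-g^c)+(\zeta^c-\omega^c)\cdot g^c\le\theta\|g\|_1 .$$
Thus (8) gives $-w\cdot Ag^c\le\epsilon+O(\theta)\|g\|_1$. Moreover, $w^\star\cdot Ag^c=\beta_c\,\zeta^c\cdot g^c\le0$. Sum both inequalities with weights $m^c$, and use (9) and (10), to obtain
$$(w'-w)\cdot\sigma(g)\le\epsilon+O(\theta)\,|\sigma_r(h)| .$$
Every term of the inner product is nonnegative, because $\sigma(g)$ conforms in sign to $\sigma(p)-\sigma(p')$ and rewards are nonincreasing. Keeping only the term $r$,
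$$|w'_r-w_r|\,|\sigma_r(h)|\le\epsilon+O(\theta)\,|\sigma_r(h)| .$$
If $|\sigma_r(h)|>\sqrt\epsilon$, divide by it. Otherwise $|w'_r-w_r|\le L\sqrt\epsilon$. In both cases (9) yields $|w_r-w^\star_r|=O(\theta+\sqrt\epsilon)$.

Finally, consider the class rewards. We have $w^\star\cdot Ap^c-\bar w^\star_c=\beta_c\,\zeta^c\cdot p^c\le\beta_c\theta$. Taking $y=p^{c\star}$ in (8) gives $w\cdot Ap^{c\star}-\bar w_c\le\epsilon+W\theta/\gamma$. Interchanging $w$ and $w^\star$ in these inequalities costs at most $D\|w-w^\star\|_\infty$. Hence $|\bar w_c-\bar w_c^\star|=O(\theta+\sqrt\epsilon)$. ∎

### D. Proof of Theorem 2

*1) Properties of the tolls.* Put $\tilde w=\pi/\alpha$, so that $\|\tilde w-w^\star\|_\infty\le2W/\bar k$. We have $s_c\le\alpha W+D\le\bar k/2$. If $s_c>0$, it follows that $M_c\ge1$ and $\bar k/4<M_cs_c\le\bar k/2$.

In that case, let $a_c\in\mathcal B^c$ attain $\pi_c^+$ in the first case of (4), and $\pi^-_c$ in the second. The number $M_c\pi(a_c)$ is at distance more than $\bar k/8\geq1$ from $M_c\bar\pi_c$. The number $b_c+\nu$ is at distance less than one from $M_c\bar\pi_c$, on the same side. So there is $\lambda_c\in[0,8/\bar k]$ such that
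$$\tilde p^c=(1-\lambda_c)p^{c\star}+\lambda_c\delta_{a_c}\quad\text{satisfies}\quad\tau^c\cdot\tilde p^c=\nu .$$
In particular some toll is nonpositive, and
$$\tau^c\cdot y-\nu=M_c\alpha\,\tilde w\cdot A(y-\tilde p^c)\quad\text{for all }y\in\mathcal P(\mathcal B^c).\tag{11}$$
If $s_c=0$, put $\tilde p^c=p^{c\star}$. Then $\tilde w\cdot A(y-\tilde p^c)=0$ on $\mathcal P(\mathcal B^c)$. In all cases, $\tilde\sigma=\sigma(\tilde p)$ satisfies $\|\tilde\sigma-\sigma^\star\|_\infty\le8/\bar k$.

*2) Proof of (i).* Let $d=\|\mu-\bar\mu\|_1\le\min(2,\Gamma(\mu))$. Replacing $\mu$ by $\bar\mu$ changes $\mathcal E$ and $\Gamma$ by $O(d)$, uniformly in $\bar k$. So we may assume $\mu=\bar\mu$. Since $\mathcal E$ is bounded, we may also assume that $\bar k$ is large. We apply Lemma 2 with the following vectors.

- If $\xi^c\ne0$, then $s_c>0$. Take $\zeta^c=\xi^c$ and $\omega^c_a=\tilde w\cdot A(\delta_a-\tilde p^c)$. Their entries differ by at most $12DW/\bar k$.
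- If $\xi^c=0$, then $s_c\le D$. Take $\beta_c=0$, $\zeta^c_a=\pi\cdot A(\delta_a-p^{c\star})$ and $\omega^c_a=\pi\cdot A(\delta_a-\tilde p^c)$. Their entries differ by at most $8D/\bar k$. If $\zeta^c=0$, then $s_c=0$ and $\omega^c=0$.

In the second case, $\zeta^c$ is determined by the integers $\pi(a)-\pi(a')\in[-D,D]$. Only finitely many families $(\zeta^c)_c$ therefore occur as $\bar k$ varies, and one constant in Lemma 2 serves for all of them.

By Step 1, $P^c=\{y\in\mathcal P(\mathcal B^c):\tau^c\cdot y\le\nu\}$ in both cases. Lemma 1 then gives (5) with $\epsilon=\Gamma(\mu)+W2^{-\bar k}$, and (i) follows.

*3) An averaged estimate.* Suppose that Assumption 2 holds. Let $\langle\cdot\rangle$ denote expectation over a random allocation with $p^c\in\mathcal P(\mathcal B^c)$. Suppose that, for some $B,\epsilon\ge0$ and all $c,u$,
$$\langle\tau^c\cdot p^c\rangle\le\nu+B,\qquad\langle w(\sigma)\cdot A(p^{c,u}-p^c)\rangle\le\epsilon .\tag{12}$$
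Step 1 gives $\langle\tilde w\cdot A(p^c-\tilde p^c)\rangle\le B/\alpha$. Lemma 1(ii) gives $\langle w(\sigma)\cdot A(\tilde p^c-p^c)\rangle\le\epsilon+W2^{-\bar k}$. Summing with weights $m^c$,
$$\langle(w(\sigma)-\tilde w)\cdot(\tilde\sigma-\sigma)\rangle\le\epsilon':=\epsilon+B/\alpha+W2^{-\bar k}.$$
Put $X=\langle\|\sigma-\tilde\sigma\|^2\rangle^{1/2}$ and $e=\|\tilde w-w(\tilde\sigma)\|\le\sqrt{\mathsf R}(2W+8L)/\bar k$. Then
$$\ell X^2\le\langle(w(\sigma)-w(\tilde\sigma))\cdot(\tilde\sigma-\sigma)\rangle\le\epsilon'+eX ,$$
so $X\le e/\ell+\sqrt{\epsilon'/\ell}$. Since $\ell\le L$ and $2^{-\bar k/2}\le1/\bar k$, we also have
$$\|\tilde\sigma-\sigma^\star\|\le\frac{8\sqrt{\mathsf R}L}{\ell\bar k},\qquad \sqrt{\frac{W2^{-\bar k}}{\ell}}\le\frac{W+L}{\ell\bar k}.$$
Therefore
$$\langle\|\sigma-\sigma^\star\|^2\rangle^{1/2}\le\frac{\kappa_0}{\bar k}+\sqrt{\frac{\epsilon+B/\alpha}{\ell}} .\tag{13}$$

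*4) Proof of (ii).* An MSNE satisfies (12) with $B=\epsilon=0$, so (13) is the flow bound. Write $w=w(\sigma)$. For the class rewards,
$$\bar w_c-\bar w^\star_c=(w-w^\star)\cdot Ap^c+(w^\star-\tilde w)\cdot A(p^c-\tilde p^c)+\tilde w\cdot A(p^c-\tilde p^c)+w^\star\cdot A(\tilde p^c-p^{c\star}).$$
The four terms are at most $DL\kappa_0/\bar k$, $4DW/\bar k$, $0$ and $8W/\bar k$. In the other direction,
$$\bar w_c\ge w\cdot A\tilde p^c-W2^{-\bar k}\ge\bar w^\star_c-(DL\kappa_0+9W)/\bar k .$$
This proves the second bound. ∎

### E. Proof of Theorem 3

*1) Proof of (i).* Resource 2 is strictly better at every allocation. If $\tau_2\le0$, always using it is a policy, so every MSNE has $\sigma_1=0$. If $\tau_2\ge1$, each use of resource 2 costs at least one token, while each use of resource 1 adds at most $\bar k$. Stationarity then gives $1-\sigma_1\le\nu+\bar k\sigma_1$, so $\sigma_1\ge3/(4(K+1))$.

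Choose $\sigma_1^\star=3/(8(K+1))$. In both cases $|\sigma_1-\sigma_1^\star|\ge\sigma_1^\star$. The bound on the class reward follows from $\bar w=2-\sigma_1-2\sigma_1^2$.

*2) Lower bounds on the error in (ii).* All tolls above $\bar k$ are equivalent. Tolls at most $-\bar k$ fill the wallet, so only their order matters. We may thus take all tolls in $[-\bar k-q+1,\bar k+1]$, which leaves $O(\bar k^q)$ toll vectors.

Each toll vector has a single equilibrium flow. Indeed, two equilibrium flows satisfy $(w(\sigma)-w(\sigma'))\cdot(\sigma-\sigma')\ge0$, so they coincide by Assumption 2. Since $\mathcal E\ge\ell\|\sigma-p^\star\|_\infty$, the targets with $\mathcal E^\star(\bar k)\le\bar k^{-\gamma}$ have measure $O(\bar k^{\,q-\gamma(q-1)})$.

This is summable over powers of two if $\gamma>q/(q-1)$, and over all $\bar k$ if $\gamma>(q+1)/(q-1)$. The Borel–Cantelli lemma gives the upper bounds on the limit inferior and the limit superior.

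*3) Almost every target is Diophantine.* Call $\xi\in\mathbb R^q$ *Diophantine* if $\inf_{n\in\mathbb Z^q\setminus\{0\}}\|n\|^s|n\cdot\xi|>0$ for every $s>q-1$. The unit vectors $\zeta$ with $|n\cdot\zeta|\le\|n\|^{-s}$ have measure $O(\|n\|^{-s-1})$, which is summable over $n$. So almost every unit vector is Diophantine.

Let $p,p'$ be interior targets with centered rewards $\xi=\beta\zeta$ and $\xi'=\beta'\zeta'$, where $\zeta,\zeta'$ are unit vectors and $\beta,\beta'>0$. Since $\zeta\cdot p=\zeta'\cdot p'=0$,
$$\ell\|p-p'\|^2\le\xi\cdot p'+\xi'\cdot p=(\zeta-\zeta')\cdot(\beta p'-\beta'p).$$
The number $\beta$ is a Lipschitz function of $p$, so $\|p-p'\|=O(\|\zeta-\zeta'\|)$. The first inequality also holds when $\xi=\xi'=0$, so at most one target has $\xi=0$. The other targets with non-Diophantine $\xi$ form a Lipschitz image of a null subset of the sphere. They therefore have measure zero.

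*4) Upper bound on the error in (ii).* Fix an interior target with Diophantine $\xi$, and let $q-1<s<s_1<s_2$. Put $T=\bar k/(8W)$ and $\delta=T^{-1/s_2}$. We claim that for all large $\bar k$ there are $\alpha\in[T,2T]$ and $\tau\in\mathbb Z^q$ with
$$\|\nu\mathbf 1+\alpha\xi-\tau\|_\infty\le\delta .\tag{14}$$
This is a weak form of the filling-time estimate in [13], and we include a proof.

Let $\varphi$ and $\psi$ be smooth probability densities supported in $[-1,1]^q$ and $[1,2]$. By Poisson summation,
$$\Big|\int\psi(t)\sum_{\tau\in\mathbb Z^q}\delta^{-q}\varphi\Big(\frac{\nu\mathbf 1+tT\xi-\tau}{\delta}\Big)dt-1\Big|\le\sum_{n\ne0}|\hat\varphi(\delta n)|\,|\hat\psi(Tn\cdot\xi)| .$$
If $0<\|n\|\le T^{1/s_1}$, then $T|n\cdot\xi|$ is at least a constant times $T^{1-s/s_1}$. If $\|n\|>T^{1/s_1}$, then $\delta\|n\|\ge\|n\|^{1-s_1/s_2}$. Both Fourier transforms decay faster than any power, so the right side tends to zero. The integral is then positive, which proves (14).

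Use $\tau$ as the toll vector. For large $\bar k$ it has a nonpositive entry, and its entries differ by at most $\bar k/2$. Apply Lemmas 1 and 2 with $\zeta=\xi$, $\omega=(\tau-\nu\mathbf 1)/\alpha$, $\theta=\delta/T$ and $\epsilon=W2^{-\bar k}$. This gives $\mathcal E^\star(\bar k)=O(\bar k^{-1-1/s_2})$. Letting $s_2\downarrow q-1$ completes the proof. ∎

### F. Proof of Theorem 4

Let $a^i(t)$ be the action that agent $i$ of class $c$ would take at time $t$. The agent's wallet starts with at most $\bar k$ tokens and stays nonnegative, so
$$\mathbb E\int_0^T\tau^c_{a^i(t)}\,dt\le\bar k+\nu T .$$
Thus $\langle\cdot\rangle_T$ satisfies (12) with $B=\bar k/T$ and $\epsilon=\mathrm{Reg}_T$. Since $B/\alpha=4W/T$, part (i) is (13).

For (ii), $\hat\mu$ is a finite Markov chain whose drift is the right side of (3). Its jumps have size $O(1/N)$ and total rate $O(N)$. The function $V$ of Appendix B has a Lipschitz gradient. By Taylor's theorem and (7), the generator of the chain applied to $V$ is at most $-\Psi/2+O(1/N)$. Since $V$ is bounded, Dynkin's formula gives
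$$\limsup_{T\to\infty}\langle\Psi\rangle_T\le c_3/N,$$
where $c_3$ does not depend on $N$ or on the initial condition.

For pairwise protocols, the continuous function $\Psi$ vanishes only at MSNE. By compactness, for every $\delta>0$ there is $c_\delta$ with $\Gamma\le\delta+c_\delta\Psi$. So we may take $\gamma_N=\inf_{\delta>0}(\delta+c_\delta c_3/N)$, which tends to zero.

If $\rho^c_{uv}\ge\lambda[F_v^c-F_u^c]_+$, then $G\ge\lambda\sum_{c,u}x^c_u(\max_vF^c_v-F^c_u)^2$. Hence $\Gamma^2=O(\Psi)$, and we may take $\gamma_N=O(N^{-1/2})$. The bound on the error follows from Theorem 2(i) and Jensen's inequality. ∎

## References

[1] L. Pedroso, A. Agazzi, W. P. M. H. Heemels, and M. Salazar, "Token economy for fair and efficient dynamic resource allocation in congestion games," arXiv:2603.18094, 2026.

[2] A. Censi, S. Bolognani, J. G. Zilly, S. S. Mousavi, and E. Frazzoli, "Today me, tomorrow thee: Efficient resource allocation in competitive settings using karma games," in *Proc. IEEE Intelligent Transportation Systems Conference*, 2019.

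[3] E. Elokda, S. Bolognani, A. Censi, F. Dörfler, and E. Frazzoli, "A self-contained karma economy for the dynamic allocation of common resources," arXiv:2207.00495, 2022.

[4] M. Salazar, D. Paccagnan, A. Agazzi, and W. P. M. H. Heemels, "Urgency-aware optimal routing in repeated games through artificial currencies," arXiv:2011.11595, 2020.

[5] L. Pedroso, A. Agazzi, W. P. M. H. Heemels, and M. Salazar, "Fair artificial currency incentives in repeated weighted congestion games: Equity vs. equality," arXiv:2403.03999, 2024.

[6] L. Pedroso, W. P. M. H. Heemels, and M. Salazar, "Urgency-aware routing in single origin-destination itineraries through artificial currencies," arXiv:2303.16945, 2023.

[7] L. Pedroso, A. Agazzi, W. P. M. H. Heemels, and M. Salazar, "Evolutionary dynamics in continuous-time finite-state mean field games – Part II: Stability," arXiv:2511.03297, 2025.

[8] P. Grassi, "Approximation properties of evolutionary dynamics in continuous-time finite state space games," arXiv:2606.11193, 2026.

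[9] R. T. Rockafellar, "The elementary vectors of a subspace of $\mathbb R^N$," in *Combinatorial Mathematics and Its Applications*. Univ. of North Carolina Press, 1969, pp. 104–127.

[10] S. Dafermos and A. Nagurney, "Sensitivity analysis for the asymmetric network equilibrium problem," *Mathematical Programming*, vol. 28, pp. 174–184, 1984.

[11] W. H. Sandholm, *Population Games and Evolutionary Dynamics*. MIT Press, 2010.

[12] H. K. Khalil, *Nonlinear Systems*, 3rd ed. Prentice Hall, 2002.

[13] J. Bourgain, F. Golse, and B. Wennberg, "On the distribution of free path lengths for the periodic Lorentz gas," *Communications in Mathematical Physics*, vol. 190, pp. 491–508, 1998.

[14] A. Blum, E. Even-Dar, and K. Ligett, "Routing without regret: On convergence to Nash equilibria of regret-minimizing algorithms in routing games," *Theory of Computing*, vol. 6, pp. 179–199, 2010.
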